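\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}\newcommand{\bN}{\mathbb N}\newcommand{\bF}{\mathbb F}
\newcommand{\bB}{\mathbb B}\newcommand{\bS}{\mathbb S}\newcommand{\bK}{\mathbb K}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bj}{\mathbf j}
\newcommand{\dT}{\mathbf T}\newcommand{\dR}{\mathbf R}\newcommand{\tT}{\widetilde T}
\newcommand{\E}{\mathsf E}\newcommand{\F}{\mathsf F}\newcommand{\K}{\mathsf K}
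\newcommand{\rr}{\mathsf r}\newcommand{\lr}{\mathsf l}\newcommand{\one}{\mathbf 1}
\newcommand{\umu}{{\underline\mu}}\newcommand{\unu}{{\underline\nu}}
\newcommand{\slt}{\mathfrak{sl}_2}\newcommand{\Lo}{\otimes^{\mathrm L}}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\HOM}{HOM}\DeclareMathOperator{\RHOM}{RHOM}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\id}{Id}\DeclareMathOperator{\im}{im}

\title[Tensor products of parabolic Verma modules]{Categorification of tensor products of parabolic Verma modules and faithful braid group 2-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We categorify all tensor products of parabolic Verma modules, with arbitrary highest weights, over any symmetrizable quantum Kac--Moody algebra. This extends a theorem of Dupont and Naisse for $\slt$. We use dgKLRW algebras, which we identify with derived quotients of non-cyclotomic KLRW algebras. We also lift the $R$-matrix to a strong braid group action by derived equivalences. For a tensor power, this action is faithful on every weight space of dimension at least two.
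\end{abstract}

\maketitle

\section{Introduction}

The KLR algebras of Khovanov--Lauda \cite{KL1,KL2} and Rouquier \cite{Ro} categorify half of a quantum Kac--Moody algebra. Their cyclotomic quotients categorify its integrable highest weight modules, by Kang--Kashiwara \cite{KK} and Webster \cite{We}. Webster also treated tensor products of integrable modules, by means of the KLRW algebras, and lifted the $R$-matrix to derived equivalences between their module categories.

\smallskip

Less is known beyond integrable modules. Naisse and Vaz \cite{NV} categorified a single parabolic Verma module, in any type, by a dg-enhancement of the cyclotomic quotients. With Lacabanne \cite{LNV}, they categorified the tensor product of one generic Verma module with integrable modules for $\slt$, and expected this to extend to other types. Dupont and Naisse \cite{DN} then categorified all tensor products of generic Verma modules and integrable modules for $\slt$, and announced a categorical braiding. Recently Guicardi \cite{Gu} constructed invertible braiding functors on their categories, for the braid generators not involving the first tensor factor. To our knowledge, no tensor product with a Verma factor has been categorified in this way in higher rank.

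\subsection{Content of the paper}

We work with any symmetrizable Cartan datum, over any field. Each tensor factor is a parabolic Verma module $M(\mu_k)$, with its own parabolic subalgebra and its own highest weight. Integrable modules and Verma modules are the two extreme cases. The weights need not be generic, so the factors may be reducible.

\subsubsection{The dgKLRW algebras}

To $\umu=(\mu_1,\dots,\mu_r)$ we attach a dg-algebra $\dT^\umu$, with derived category $\cD^\umu$. For $\slt$ it is quasi-isomorphic to the algebra of \cite{DN}. We write $K_0$ for the ordinary Grothendieck group of perfect objects, and $\cA$ for the group ring of the grading group.

\begin{ithm}[Theorems \ref{thm:comm} and \ref{thm:cat}]\label{thm:A}
There are functors $\E_i,\F_i,\K_i$ on $\cD^\umu$ which satisfy the commutator relations of the quantum group as quasi-isomorphisms of mapping cones. They categorify the tensor product over its integral form:
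\[
K_0(\cD^\umu)\cong M_\cA(\mu_1)\otimes_\cA\cdots\otimes_\cA M_\cA(\mu_r).
\]
\end{ithm}

Dividing further by the radical of the Euler form gives the tensor product of the simple highest weight modules $L(\mu_k)$, again for arbitrary weights (Corollary \ref{cor:shap}).

\subsubsection{Derived standard stratification}

The proof in \cite{DN} relies on the non-degeneracy of the Shapovalov form, which fails in our generality. Instead, we show that $\dT^\umu$ is the derived quotient of the non-cyclotomic KLRW algebra by the violating idempotent. The standardization functor then becomes an ordinary induction product, and it gives a semi-orthogonal decomposition from which we read off $K_0$.

Adjoining a contracting homotopy is the idea of Drinfeld's dg-quotient \cite{Dr}. For integrable modules, related localizations occur in the geometric work of Zheng \cite{Zh} and Fang--Lan \cite{FL}. We take the nail relations from \cite{NV,LNV}, and the device of deforming the degenerate relations from \cite{DN}.

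\subsubsection{Braid group 2-actions}

\begin{ithm}[Theorem \ref{thm:braid}]
The braid group $\Br_r$ acts strongly on the sum of the categories $\cD^{w\umu}$, $w\in S_r$. The action commutes with $\E_i,\F_i,\K_i$ and lifts the $R$-matrix.
\end{ithm}

The bimodules we use are the evident analogues of Webster's \cite{We}. His proof of invertibility is for finite-dimensional algebras. Ours rests on the isomorphism between induction and coinduction found by Lauda--Vazirani \cite{LV} for KLR algebras.

\begin{ithm}[Theorem \ref{thm:faithful}]
If $\mu_1=\dots=\mu_r$, then $\Br_r$ acts faithfully on every weight category of $\cD^\umu$ whose Grothendieck group has rank at least two.
\end{ithm}

This cannot be seen on Grothendieck groups: for $\slt$, the second highest weight space carries the Burau representation \cite{JK}, which is unfaithful for $r\geq5$ \cite{Bi}. We reduce the theorem to the faithfulness of spherical twists, due to Khovanov--Seidel \cite{KS} and Seidel--Thomas \cite{ST}. We do not treat duals of Verma modules, and so we obtain no link invariants.

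\section{Quantum groups and their representations}

Fix a symmetrizable Cartan matrix $(a_{ij})_{i,j\in I}$, with $(\alpha_i,\alpha_j)=d_ia_{ij}$, and put $X^+=\bigoplus_i\bN\alpha_i$. Fix a torsion-free abelian group $\Gamma\supset\bZ$, for instance $\bZ$, $\bZ\oplus\bZ\beta$ or $\mathbb C$. Let $\cA=\bZ[\Gamma]$, with basis $\{q^\gamma\}$ and fraction field $\bF$, and put $q_i=q^{d_i}$. The $\bF$-algebra $U$ has generators $E_i,F_i,K_i^{\pm1}$, subject to the quantum Serre relations, the commutativity of the $K_i$, and
\[
K_iE_j=q^{(\alpha_i,\alpha_j)}E_jK_i,\quad K_iF_j=q^{-(\alpha_i,\alpha_j)}F_jK_i,\quad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\]
Let $U^-$ be generated by the $F_i$, and let $U^-_\cA$ be the $\cA$-subalgebra generated by their divided powers.

\subsection{Parabolic Verma modules}

A \emph{label} $\mu$ consists of a subset $J\subset I$ and elements $\mu^i\in\Gamma$ for $i\in I$, with $\mu^i\in\bN$ for $i\in J$. The \emph{parabolic Verma module} is
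\[
M(\mu)=U^-\Big/\sum_{i\in J}U^-F_i^{\mu^i+1},
\]
where the image $v$ of $1$ satisfies $E_iv=0$ and $K_iv=q_i^{\mu^i}v$. It is a Verma module for $J=\emptyset$ and is integrable for $J=I$. It is graded by $\nu\in X^+$, with $F_i$ of degree $\alpha_i$. We call the graded pieces weight spaces. Put $M_\cA(\mu)=U^-_\cA v$, and let $L(\mu)$ be the quotient of $M(\mu)$ by its largest proper graded submodule.

\subsection{Tensor product}

We use the coproduct of \cite{DN}:
\[
\Delta F_i=F_i\otimes K_i+1\otimes F_i,\qquad \Delta E_i=E_i\otimes1+K_i^{-1}\otimes E_i,\qquad \Delta K_i=K_i\otimes K_i.
\]
From now on we fix labels $\mu_1,\dots,\mu_r$, with subsets $J_1,\dots,J_r$, and write $M(\umu)=\bigotimes_kM(\mu_k)$.

The $R$-matrix \cite[Ch.~32]{Lu}, normalized on highest weight vectors, is an isomorphism $\check R:M(\mu)\otimes M(\mu')\to M(\mu')\otimes M(\mu)$ with
\begin{equation}\label{eq:R}
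\check R(y\otimes v')=q^{(\mu',\nu)}\,v'\otimes y\quad\text{for }y\in M(\mu)_\nu,\qquad (\mu',\nu):=\textstyle\sum_i\nu_id_i\mu'^i.
\end{equation}
Since $M(\mu)\otimes v'$ generates the tensor product over $U^-$, it is the only $U^-$-linear map with this property.

\section{Preliminaries and conventions}

\subsection{Homological algebra}

Let $\Bbbk$ be a field. Algebras and modules have a $\Gamma$-grading and a homological grading, which the differential lowers by one. The functor $q^\gamma$ raises $\Gamma$-degrees by $\gamma$, and $\HOM$ is the sum of the homogeneous maps of all degrees. We write $\mathrm D(A)$ for the derived category of left dg-modules. All our functors are given by dg-bimodules, so they lift to the dg-derived categories used in \cite{DN}. We need three known results.

\begin{enumerate}
\item[(H1)] If a dg-algebra $A$ lies in non-negative homological degrees, then $K_0(\mathrm D(A))$ is identified with the Grothendieck group of finitely generated graded projective $H_0(A)$-modules, by $A\mapsto H_0(A)$ \cite[Theorem 5.3.1 and \S6]{Bo}.
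\item[(H2)] Suppose given autoequivalences $T_w$, $w\in S_r$, and isomorphisms $T_wT_{w'}\cong T_{ww'}$ whenever the lengths add, which are associative whenever three lengths add. Then they extend to a strong action of $\Br_r$ \cite[\S1]{De}.
\item[(H3)] Let $S_1,\dots,S_{r-1}$ be an $A_{r-1}$-configuration of $2$-spherical objects in an enhanced triangulated category. The twists $\cone(\RHOM(S_p,-)\otimes S_p\to\id)$ define an action of $\Br_r$, and only the trivial braid fixes every $S_p$ up to isomorphism. See \cite[Theorem 2.18]{ST}, or the proof of \cite[Theorem 3.1]{BT}.
\end{enumerate}

\subsection{KLR algebras}

Fix $Q_{ij}(x,y)=Q_{ji}(y,x)\in\Bbbk[x,y]$ with $Q_{ii}=0$. For $i\ne j$ we require $Q_{ij}$ to be homogeneous of degree $-2(\alpha_i,\alpha_j)$, where $\deg x=2d_i$ and $\deg y=2d_j$, with a non-zero coefficient of $x^{-a_{ij}}$. Let $R(\nu)$ be the corresponding KLR algebra, whose relations are recalled below. Let $\circ$ be the induction product, and let $P_\bj$ be the projective module of a word $\bj$. We use the following facts from \cite[\S2.2, \S3]{KL1} and \cite{KL2}.

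\begin{enumerate}
\item[(K1)] Graded simple modules are absolutely simple. The map $[P_{j_1\cdots j_n}]\mapsto F_{j_n}\cdots F_{j_1}$ identifies the Grothendieck group of projectives with $U^-_\cA$, and sends the projective $P_{i^{(m)}}$ of the nilHecke algebra to $F_i^{(m)}$.
\item[(K2)] For a simple module $L$, let $m=\varepsilon_i(L)$ be maximal such that $L$ is non-zero on some word starting with $i^m$. The part of $L$ on these words is $L(i^m)\boxtimes L'$, with $L'$ simple and $\varepsilon_i(L')=0$, and $(m,L')$ determines $L$. Here $L(i^m)$ is the simple nilHecke module, on which $x_1$ is nilpotent of order exactly $m$.
\end{enumerate}

\section{Dg-enhanced KLRW algebras}

Introduce \emph{colors} $c_1,\dots,c_r$, and call the elements of $I$ \emph{black}. A \emph{word} $\ba=a_1\cdots a_m$ is a sequence of black letters and colors in which no color is repeated. Its black letters add up to its \emph{weight} $\nu\in X^+$, and its colors form its \emph{color order} $\sigma$. Put
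\[
f_k^i(x)=\begin{cases}x^{\mu_k^i}&\text{if }i\in J_k,\\0&\text{if }i\notin J_k,\end{cases}\qquad Q_{i,c_k}(x,y)=Q_{c_k,i}(y,x)=f_k^i(x),\qquad Q_{c_k,c_l}=1.
\]

\begin{defn}\label{def:R}
The algebra $\dR$ is generated by orthogonal idempotents $1_\ba$ and, on words of length $m$, by dots $x_1,\dots,x_m$, crossings $\tau_1,\dots,\tau_{m-1}$ and an element $\epsilon=\tau_0$. The dots and $\epsilon$ commute with each other and with the idempotents. We have $x_p1_\ba=0$ if $a_p$ is a color, and $\epsilon1_\ba=0$ unless $a_1$ is black. We have $\tau_p\tau_l=\tau_l\tau_p$ for $|p-l|>1$. For $p\geq1$ we have $\tau_p1_\ba=1_{s_p\ba}\tau_p$, the crossing $\tau_p$ commutes with $x_l$ for $l\neq p,p+1$, and
\begin{gather*}
(\tau_px_p-x_{p+1}\tau_p)1_\ba=(x_p\tau_p-\tau_px_{p+1})1_\ba=\delta_{a_p,a_{p+1}}1_\ba,\\
\tau_p^21_\ba=Q_{a_p,a_{p+1}}(x_p,x_{p+1})1_\ba,\\
(\tau_p\tau_{p+1}\tau_p-\tau_{p+1}\tau_p\tau_{p+1})1_\ba=\delta_{a_p,a_{p+2}}\frac{Q_{a_p,a_{p+1}}(x_p,x_{p+1})-Q_{a_p,a_{p+1}}(x_{p+2},x_{p+1})}{x_p-x_{p+2}}1_\ba.
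\end{gather*}
Finally,
\begin{equation}\label{eq:typeB}
\epsilon^2=0,\qquad \epsilon\tau_1\epsilon\tau_1=-\tau_1\epsilon\tau_1\epsilon.
\end{equation}
A dot on an $i$-strand has degree $2d_i$. A crossing has degree $-(\alpha_i,\alpha_j)$ between $i$ and $j$, degree $d_i\mu_k^i$ between $i$ and $c_k$, and degree $0$ between two colors. The element $\epsilon$ has degree $0$ and homological degree $1$. The differential kills dots and crossings, and
\[
d\epsilon=e:=\sum_{a_1\text{ black}}1_\ba .
\]
\end{defn}

The differential respects \eqref{eq:typeB}, because $e$ commutes with $\tau_1\epsilon\tau_1$ and $\epsilon$ commutes with $\tau_1e\tau_1$. We picture products of generators as diagrams read from bottom to top, in which $\epsilon$ bounces the leftmost strand off a wall. Reversing products defines an anti-involution of the underlying algebra, the \emph{flip}.

Let $R\subset\dR$ be the part of homological degree zero, and let $1_\sigma$ be the sum of the $1_\ba$ of color order $\sigma$. The \emph{dgKLRW algebra} and the \emph{non-cyclotomic KLRW algebra} are
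\[
\dT^\sigma=1_\sigma\dR1_\sigma=\bigoplus_\nu\dT^\sigma_\nu,\qquad \tT^\sigma=1_\sigma R1_\sigma=\bigoplus_\nu\tT^\sigma_\nu .
\]
Thus $\tT^\emptyset_\nu=R(\nu)$. Put $\cD^\sigma_\nu=\mathrm D(\dT^\sigma_\nu)$, $\cC^\sigma_\nu=\mathrm D(\tT^\sigma_\nu)$ and $P_\ba=\tT^\sigma1_\ba$. Omitting $\nu$ means summing over $\nu$, and we write $\umu$ for the order $c_1\cdots c_r$. On these categories, $\K_i$ is the grading shift $q_i^{\wt_i}$, where
\[
\wt_i=\sum_{c_k\in\sigma}\mu_k^i-\sum_ja_{ij}\nu_j .
\]

\subsection{Basis}

Let $W_m\supset S_m$ be the group of signed permutations, with Coxeter generators $s_0,\dots,s_{m-1}$. It acts on words by forgetting signs. Choose a reduced expression for each $w\in W_m$, and let $\tau_w$ be the corresponding product. Call $w$ \emph{admissible} for $\ba$ if it changes the sign of no colored position.

\begin{thm}\label{thm:basis}
The elements $y\,\tau_w1_\ba$, where $w$ is admissible for $\ba$ and $y$ is a monomial in the dots on the black strands of $w\ba$, form a basis of $\dR$.
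\end{thm}

\section{Basis theorem}

Define $\dR_t$ in the same way over a polynomial ring $\Bbbk[t]$, replacing $f_k^i=0$, for $i\notin J_k$, by a variable $t_k^i$ of degree $2d_i\mu_k^i$. Setting the variables to zero in the presentation gives $\dR$. So it suffices to prove Theorem \ref{thm:basis} for $\dR_t$, over $\Bbbk[t]$.

\subsection{Rewriting rules}\label{sec:rewrite}

The \emph{length} of a diagram is its number of factors $\tau_p$, $p\geq0$. The relations have the following effect on a diagram of length $\ell$.
\begin{itemize}
\item Moving a dot along its strand creates error terms of length less than $\ell$.
\item A braid relation of $W_m$ creates error terms of length $\ell-3$, or a sign in the case of \eqref{eq:typeB}.
\item A square $\tau_p^2$ can be removed at the cost of dots.
\end{itemize}
By Tits's solution of the word problem, two reduced expressions of an element are related by braid relations, and a non-reduced expression is related to one containing a square. Also $\tau_w1_\ba=0$ if $w$ is not admissible. By induction on $\ell$, a diagram of length $\ell$ is a combination of the proposed basis elements of length at most $\ell$. Changing the reduced expressions, or the heights of the dots, changes these elements in a triangular way, with diagonal entries $\pm1$. We will do so freely.

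\subsection{Polynomial realization}

Let $\bK_\ba$ be the field of rational functions in the $t_k^i$ and in the $x_p$ with $a_p$ black. Let $\Lambda_\ba$ be the exterior algebra over $\bK_\ba$ on generators $\epsilon_p$ with $a_p$ black. Form the skew groupoid algebra
\[
\cS=\bigoplus_{\ba}\bigoplus_{u\in S_m}\Lambda_{u\ba}\,u1_\ba,
\]
where permutations act on the indices of the $x_p$ and $\epsilon_p$. It has the differential $d\epsilon_p=1$. Order the letters totally, and put $G_{ab}=Q_{ab}$ if $a<b$ and $G_{ab}=1$ if $a>b$. Send $x_p$ to $x_p$, send $\epsilon$ to $\epsilon_1$, and for $p\geq1$ send
\[
\tau_p1_\ba\longmapsto\begin{cases}(x_p-x_{p+1})^{-1}(1-s_p)1_\ba&\text{if }a_p=a_{p+1},\\ s_p\,G_{a_p,a_{p+1}}(x_p,x_{p+1})1_\ba&\text{otherwise.}\end{cases}
\]
These are the usual formulas satisfying the KLR relations \cite{KL1,Ro}. Among the relations involving $\epsilon$, only the second one in \eqref{eq:typeB} is not evident. If $a_1$ or $a_2$ is a color, both of its sides vanish. If they are distinct black letters, then $\tau_1\epsilon\tau_1=Q_{a_1,a_2}(x_1,x_2)\epsilon_2$ anticommutes with $\epsilon_1$. If $a_1=a_2$, put $\zeta=(\epsilon_1-\epsilon_2)/(x_1-x_2)$. This element commutes with $s_1$, and $\tau_1\epsilon_1=\zeta+\epsilon_2\tau_1$. Hence
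\[
\epsilon_1\tau_1\epsilon_1\tau_1+\tau_1\epsilon_1\tau_1\epsilon_1=(\epsilon_1\zeta+\zeta\epsilon_2)\tau_1=(\epsilon_1-\epsilon_2)\zeta\tau_1=0.
\]
We have thus defined a map of dg-algebras $\dR_t\to\cS$.

\begin{proof}[Proof of Theorem \ref{thm:basis}]
The left span of the image of $\dR_t$ over the fields $\bK_\ba$ is a subalgebra. It contains $\epsilon_1$, and it contains all $s_p1_\ba$ because no $G_{ab}$ vanishes. So it is all of $\cS$. By \S\ref{sec:rewrite}, the $\bK_\bb$-space $1_\bb\cS1_\ba$ is therefore spanned by the $\tau_w1_\ba$ with $w$ admissible and $w\ba=\bb$. If $\ba$ has $n$ black letters, their number is $2^n\,\#\{u\in S_m\mid u\ba=\bb\}$, which is the dimension of this space. So they are independent over $\bK_\bb$. This proves the theorem, and also that $\dR_t\to\cS$ is injective.
\end{proof}

\subsection{Comparison with nails}

Let $\dT=\dT^\umu$. Define the \emph{nail} $\omega=\tau_1\epsilon\tau_1(1-e)$. On a word starting with $c_1i$ we have $d\omega=f_1^i(x_2)$.

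\begin{prop}\label{prop:nail}
The inclusion $(1-e)\dT(1-e)\subset\dT$ is a quasi-isomorphism. The smaller algebra is presented by diagrams made of dots, nails and crossings $\tau_p$ with $p\geq2$, in which $c_1$ is leftmost and no two colors cross. The relations are the KLR relations of Definition \ref{def:R}, the commutation of $\omega$ with dots and distant crossings, and
\[
\omega^2=0,\qquad\omega\tau_2\omega\tau_2=-\tau_2\omega\tau_2\omega .
\]
For $\slt$, with labels as in \cite{DN}, it is the dgKLRW algebra of \cite[Definition 4.1]{DN}.
\end{prop}

\begin{proof}
Multiplication by $\epsilon$ contracts $e\dT$ and $\dT e$, which gives the first claim. The image of $\omega$ in $\cS$ is $f_1^{a_2}(x_2)\epsilon_2$, so the relations follow from the computation above. The stabilizer of $1$ in $W_m$ is a Coxeter group of type $B_{m-1}$, with generators $s_1s_0s_1,s_2,\dots,s_{m-1}$. The length of an element grows by two for each sign change when it is viewed in $W_m$. So reduced expressions in these generators stay reduced in $W_m$. Braid relations do not change which strands cross, so \S\ref{sec:rewrite} applies to the presented algebra. It yields a spanning set that maps bijectively onto a basis of $(1-e)\dT(1-e)$.
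\end{proof}

\subsection{Decompositions}

A \emph{cut} is a sequence $\kappa=((\sigma_1,\nu_1),\dots,(\sigma_l,\nu_l))$ of \emph{blocks} with disjoint sets of colors. Put $\sigma=\sigma_1\cdots\sigma_l$. Juxtaposition maps $A_\kappa=\bigotimes_k\tT^{\sigma_k}_{\nu_k}$ to $\tT^\sigma$, sending the unit to an idempotent $1_\kappa$. The words occurring in $1_\kappa$ are the \emph{words of $\kappa$}. We get adjoint functors $\Ind_\kappa$ and $\Res_\kappa$, and we write $Y_1\circ\dots\circ Y_l$ for $\Ind_\kappa(Y_1\boxtimes\dots\boxtimes Y_l)$. A \emph{shuffle} is a permutation that is increasing on each block.

For a reordering $\sigma'$ of $\sigma$, put $B^{\sigma',\sigma}=1_{\sigma'}R1_\sigma$. Let $\sigma'_k$ be the order induced by $\sigma'$ on the colors of $\sigma_k$. Let $\kappa'$ be the cut with blocks $(\sigma_k',\nu_k)$, and put $B^{\kappa',\kappa}=\bigotimes_kB_{\nu_k}^{\sigma_k',\sigma_k}$. Every permutation factors uniquely as a shuffle times a permutation of each block, with lengths adding. So Theorem \ref{thm:basis} gives, for $\ba$ of color order $\sigma'$,
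\begin{equation}\label{eq:coset}
1_\ba R1_\kappa=\bigoplus_u\tau_u\otimes1_{u^{-1}\ba}B^{\kappa',\kappa},
\end{equation}
where $u$ runs over the shuffles such that $u^{-1}\ba$ is a word of $\kappa'$. If $\kappa'=\kappa$, this is a projective right $A_\kappa$-module. In that case, for any complex $Y$ of $A_\kappa$-modules, we have an equality of complexes
\begin{equation}\label{eq:shuffle}
1_\ba R1_\kappa\Lo_{A_\kappa}Y=\bigoplus_u\tau_u\otimes1_{u^{-1}\ba}Y .
\end{equation}
In particular $\Ind_\kappa$ is exact.

Let $\rr_i$ and $\lr_i$ be the restrictions to words that end, respectively start, with $i$, with that letter removed. They are right adjoint to $-\circ P_i$ and $P_i\circ-$, where $P_i=\Bbbk[x]$. The dot $x$ on the removed strand acts on them. The next lemma is a case of the Mackey filtration of \cite[\S2.6]{KL1}.

\begin{lem}\label{lem:mackey}
There are natural exact sequences, compatible with $x$:
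\begin{gather*}
0\to Y\circ\rr_iY'\to\rr_i(Y\circ Y')\to\rr_iY\circ\K_iY'\to0,\\
0\to\lr_iY\circ Y'\to\lr_i(Y\circ Y')\to\K_iY\circ\lr_iY'\to0 .
\end{gather*}
\end{lem}

\begin{proof}
In \eqref{eq:shuffle}, the shuffles whose top right strand comes from $Y'$ span the submodule $Y\circ\rr_iY'$. The others factor as $uz$, with lengths adding, where $z$ drags the last strand of $Y$ across $Y'$ and $u$ shuffles the remaining strands. The degree of $\tau_z$ is that of $\K_i$ on $Y'$. By \S\ref{sec:rewrite}, the dots and crossings of the two blocks pass through $\tau_z$ up to diagrams shorter than $z$, and these lie in the submodule. This identifies the quotient. The second sequence is symmetric.
\end{proof}

\section{Derived standard stratification}

\subsection{Derived quotient}

Fix $\sigma\neq\emptyset$ and drop it from the notation. Call a word \emph{violating} if it starts with a black letter.

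\begin{thm}\label{thm:quot}
Restriction along $\tT\subset\dT$ is a fully faithful functor $\cD\to\cC$. Its image consists of the $Y$ such that $eY$ is acyclic. Its left adjoint $\pi=\dT\otimes_{\tT}-$ kills the violating projectives. An object of $\cD$ is perfect over $\dT$ if and only if it is perfect over $\tT$.
\end{thm}

\begin{proof}
The minimal representatives of $S_m\backslash W_m$ are indexed by sets $\Sigma$ of positions. The representative $w_\Sigma$ changes the signs of the positions in $\Sigma$ and moves them to the front, in reverse order. By Theorem \ref{thm:basis},
\begin{equation}\label{eq:cube}
\dT1_\ba=\bigoplus_{\Sigma}P_{w_\Sigma\ba}\,\tau_{w_\Sigma},
\end{equation}
where $\Sigma$ runs over the sets of black positions of $\ba$, and the summand lies in homological degree $|\Sigma|$. So $\dT/\tT$ is, in each weight, a bounded complex of finitely generated violating projectives. By the flip, the same holds on the right. Hence $Y\to\pi Y$ is a quasi-isomorphism whenever $eY$ is acyclic.

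Conversely, if $Y$ is a dg-module over $\dT$, then $\epsilon$ contracts $eY$. So the unit $Y\to\pi Y$ is a quasi-isomorphism, and hence so is the counit $\pi Y\to Y$. This gives full faithfulness and the image. Also $\pi(\tT e)=\dT e$ is contractible. Restriction preserves perfect objects by \eqref{eq:cube}, and so does $\pi$.
\end{proof}

From now on we view $\cD$ inside $\cC$. It is the common kernel of the functors $\lr_i$. The map $K_0(\cD)\to K_0(\cC)$ is injective, since $\pi$ splits it.

\begin{rem}
If every $J_k$ is $I$, then $H_0(\dT_\nu)=\tT_\nu/\tT_\nu e\tT_\nu$ is Webster's finite-dimensional algebra \cite{We}, and there is no other homology. Indeed, let $n$ be the height of $\nu$. Then $\dT_\nu$ is a complex, in degrees $0,\dots,n$, of finite free modules over the central ring of symmetric polynomials in the dots, a polynomial ring in $n$ variables. Its homology is a module over $H_0$, hence has finite length. The acyclicity lemma \cite{PS} says that such a complex is exact in positive degrees.
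\end{rem}

\subsection{Standardization functor}

For $\unu=(\nu_1,\dots,\nu_r)$ with sum $\nu$, consider the cut with blocks $(c_k,\nu_k)$. Put $\dT_\unu=\bigotimes_k\dT^{c_k}_{\nu_k}$. By Theorem \ref{thm:quot} and the K\"unneth formula, $\mathrm D(\dT_\unu)$ is a full subcategory of $\mathrm D(A_\unu)$. The \emph{standardization functor} $\bS_\unu$ is the restriction of $\Ind_\unu$ to this subcategory. It preserves perfect objects. Write $\unu'\preceq\unu$ if $\sum_{k\leq l}(\nu_k-\nu'_k)\in X^+$ for all $l$.

\begin{thm}\label{thm:strat}
The functor $\bS_\unu$ is fully faithful and takes values in $\cD^\umu_\nu$. We have $\Res_{\unu'}\bS_\unu=0$ unless $\unu'\preceq\unu$. The images of the perfect objects form a semi-orthogonal decomposition of the perfect objects of $\cD_\nu^\umu$. Consequently $\circ$ induces an isomorphism
\[
K_0(\cD^{c_1})\otimes_\cA\dots\otimes_\cA K_0(\cD^{c_r})\cong K_0(\cD^\umu).
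\]
\end{thm}

\begin{proof}
Let $Y\in\mathrm D(\dT_\unu)$. A summand of \eqref{eq:shuffle} is acyclic unless every block of $u^{-1}\ba$ starts with its color. In the remaining summands, all black strands of block $k$ end to the right of $c_k$. In particular $\ba$ is not violating, so $\bS_\unu Y\in\cD^\umu$.

If $\ba$ is a word of the cut $\unu'$, then in these summands the strands of block $k$ end in the blocks $k,\dots,r$ of $\ba$. This forces $\unu'\preceq\unu$. If $\unu'=\unu$, it forces $u=1$, so $Y\to\Res_\unu\bS_\unu Y$ is a quasi-isomorphism. By adjunction, we obtain full faithfulness and semi-orthogonality.

Let $\mathcal T$ be the triangulated subcategory generated by the images of the perfect objects. It is thick, since it has a finite semi-orthogonal decomposition into idempotent complete pieces. We show that $\pi P_\ba\in\mathcal T$, by induction on the number of pairs formed by a color and a black letter to its right. If $\ba$ is violating then $\pi P_\ba=0$. Otherwise $\ba=\ba_1\cdots\ba_r$, where $\ba_k$ starts with $c_k$. By \eqref{eq:cube}, the object $\dT^{c_1}1_{\ba_1}\circ\dots\circ\dT^{c_r}1_{\ba_r}$ of $\mathcal T$ is a bounded complex of projectives. It has $P_\ba$ in degree zero, and its other terms involve words with fewer such pairs. Applying $\pi$, which fixes this object, completes the induction. So $\mathcal T$ contains all perfect objects.

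Thus $K_0(\cD^\umu)=\bigoplus_\unu K_0(\mathrm D(\dT_\unu))$. By Proposition \ref{prop:nail}, $H_0(\dT^{c_k}_{\nu_k})$ is a quotient of $R(\nu_k)$. The last claim now follows from (H1) and the absolute simplicity in (K1).
\end{proof}

\section{Categorification of \texorpdfstring{$M(\umu)$}{M(mu)}}

\subsection{Categorical action}

Let $\dT=\dT^\umu$. Adding an $i$-strand on the right is a map of dg-algebras $\iota_i:\dT\to\dT$. Put $1_{*i}=\iota_i(1)$. Restriction along $\iota_i$ is $\rr_i$. Define
\[
\F_i=\dT1_{*i}\Lo_\dT-,\qquad\E_i=q_i\K_i^{-1}\rr_i .
\]
Then $\F_i$ is left adjoint to $\rr_i$ on $\cD$, so $\F_i=\pi(-\circ P_i)$. The KLR algebras act on compositions of the $\F_i$ by right multiplication, so divided powers and Serre relations lift as in \cite{KL1,KL2}.

Consider the series in $x^{-1}$, with central coefficients, given by
\[
g_i(x)1_\ba=\prod_{a_p\neq i}Q_{i,a_p}(x,x_p)\prod_{a_p=i}\frac{-1}{(x-x_p)^2}\,1_\ba .
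\]
Identify $\bigoplus_{p\geq0}q_i^{2p}\id$ with the bimodule $\dT[x]$. Let $h_i$ send $x^p$ to the polynomial part of $x^pg_i(x)$, and put
\[
[\K_i]=\cone\Bigl(\bigoplus_{p\geq0}q_i^{2p+1}\K_i\xrightarrow{\ h_i\ }\bigoplus_{p\geq0}q_i^{2p+1}\K_i^{-1}\Bigr).
\]

\begin{thm}\label{thm:comm}
There is a quasi-isomorphism of dg-functors
\[
\cone(\F_i\E_j\to\E_j\F_i)\xrightarrow{\ \simeq\ }\delta_{ij}[\K_i].
\]
If $i\notin J_k$ for some $k$, then $h_i=0$. Otherwise $N=\wt_i$ is an integer, and $[\K_i]$ is homotopy equivalent to $\bigoplus_{[N]_{q_i}}\id$ if $N\geq0$ and to $\bigoplus_{[-N]_{q_i}}\id[1]$ if $N\leq0$.
\end{thm}

\begin{proof}
We work over $\Bbbk[t]$, on words of length $m$, and put $x=x_{m+1}$. Define a map of dg-bimodules
\[
\psi:q^{-(\alpha_i,\alpha_j)}\,\dT1_{*i}\otimes_\dT1_{*j}\dT\to1_{*j}\dT1_{*i},\qquad y\otimes y'\mapsto\iota_j(y)\tau_m\iota_i(y').
\]
By Theorem \ref{thm:basis}, $1_{*j}\dT=\bigoplus_w\dT[x_m]\tau_w$, where $w$ runs over the minimal representatives of $W_{m-1}\backslash W_m$. Filtering by the length of $w$ shows that this left dg-module is cofibrant. So the source of $\psi$ represents a shift of $\F_i\rr_j$, and after regrading $\psi$ gives $\F_i\E_j\to\E_j\F_i$.

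The minimal representatives of $W_m\backslash W_{m+1}$ are $1$, the elements $s_mw$, and $s_m\cdots s_1s_0s_1\cdots s_m$. Put $\theta_m=\tau_m\cdots\tau_1\epsilon\tau_1\cdots\tau_m1_{*i}$. Theorem \ref{thm:basis} shows that $\psi$ is injective and that
\begin{equation}\label{eq:EF}
1_{*j}\dT1_{*i}=\im\psi\oplus\delta_{ij}\bigl(\dT[x]\oplus\dT[x]\theta_m\bigr).
\end{equation}
This settles the case $i\neq j$.

Let $i=j$ and $\eta=\epsilon_{m+1}$. For $y\in1_{*i}\cS1_{*i}$, define $\tr(y)$ by discarding the permutations that move $m+1$ and expanding the coefficients in powers of $x^{-1}$. This map commutes with $d$ and is linear on both sides over $\dR_t[x]$. We claim that
\begin{equation}\label{eq:trace}
\tr(\theta_m)\in g_i(x)\eta+\dR_t(\!(x^{-1})\!).
\end{equation}
For $m=0$ we have $\tr(\theta_0)=\eta$. Next, $\theta_m=\tau_m\theta_{m-1}\tau_m$, and for $u\in S_m$ the permutation $s_mus_m$ fixes $m+1$ exactly when $u$ fixes $m$. So if $a_m\neq i$, then $\tr(\theta_m)=Q_{i,a_m}(x,x_m)\tr(\theta_{m-1})$. If $a_m=i$, put $D=x_m-x$. Then $\tau_m=D^{-1}(1-s_m)=(1+s_m)D^{-1}$, whence
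\[
\tr(\theta_m)=D^{-1}\theta_{m-1}D^{-1}-D^{-2}\tr(\theta_{m-1}).
\]
The first term lies in $\dR_t[[x^{-1}]]$, so \eqref{eq:trace} follows by induction.

Moreover $\tr\psi(y\otimes y')=yD^{-1}y'\in x^{-1}\dT[[x^{-1}]]$, and $\tr$ is the identity on $\dT[x]$. The series $g_i$ is invertible in $\cS(\!(x^{-1})\!)$. So by \eqref{eq:EF} and \eqref{eq:trace}, $\tr$ induces an isomorphism of dg-bimodules
\[
\operatorname{coker}\psi\ \cong\ \bigl(\dT(\!(x^{-1})\!)\oplus\dT[x]\,g_i(x)\eta\bigr)\big/x^{-1}\dT[[x^{-1}]].
\]
As $d\eta=1$ and $g_i$ has degree $2d_i\wt_i$, the right side is $\cone(h_i:\K_i^2\dT[x]\to\dT[x])$. The splitting \eqref{eq:EF} is $\Bbbk[t]$-linear, so we may set $t=0$. Shifting by $q_i\K_i^{-1}$ gives the quasi-isomorphism.

If $i\notin J_k$ then $g_i$ has the factor $f_k^i=0$. If $i$ lies in every $J_k$, the leading term of $g_i$ is a non-zero scalar times $x^N$. Then $h_i$ is split injective for $N\geq0$ and split surjective for $N\leq0$. Its cokernel, respectively kernel, has basis the $x^p$ with $p<|N|$.
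\end{proof}

The next lemma is a derived form of the exact sequence of Kang--Kashiwara \cite{KK}.

\begin{lem}\label{lem:F}
For $Y\in\cD$ there is a distinguished triangle $P_i\circ\K_iY\to Y\circ P_i\to\F_iY\to$ in $\cC$.
\end{lem}

\begin{proof}
Since $\lr_jY=0$, Lemma \ref{lem:mackey} identifies both $\lr_j(P_i\circ\K_iY)$ and $\lr_j(Y\circ P_i)$ with $\delta_{ij}\,\Bbbk[x]\otimes\K_iY$, compatibly with $x$. By adjunction we obtain a morphism $P_i\circ\K_iY\to Y\circ P_i$ that every $\lr_j$ sends to an isomorphism. Its cone therefore lies in $\cD$. The object $P_i\circ\K_iY$ is left orthogonal to $\cD$, so $\pi$ kills it. Hence the cone is $\pi(Y\circ P_i)=\F_iY$.
\end{proof}

\subsection{Categorification theorem}

As in \cite{NV,DN}, $\E_i$ produces infinite direct sums. To stay among perfect objects we use
\[
\bar\rr_i=\cone(x:q_i^2\rr_i\to\rr_i),\qquad\bar\E_i=q_i\K_i^{-1}\bar\rr_i .
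\]
By the flip of \eqref{eq:coset}, $\rr_iP_\ba$ is finitely generated and projective over $\tT[x]$. So $\bar\rr_i$ preserves perfect objects. On $\bF\otimes_\cA K_0$ we let $E_i$ act by $(1-q_i^2)^{-1}[\bar\E_i]$, and we let $F_i$ and $K_i$ act by $[\F_i]$ and $[\K_i]$, the brackets now denoting induced operators.

\begin{lem}\label{lem:one}
For a single color $c$ with label $\mu$, the map $F_{j_n}\cdots F_{j_1}v\mapsto[\dT1_{cj_1\cdots j_n}]$ defines an isomorphism $M_\cA(\mu)\cong K_0(\cD^c)$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:nail}, $H_0(\dT^c_\nu)$ is the quotient of $R(\nu)$ by the elements $x_1^{\mu^i}1_\bj$ with $j_1=i\in J$. By (H1) and (K1), $K_0(\cD^c)$ is the quotient of $U^-_\cA$ by the classes of the projective covers $P_L$ of those simples $L$ on which some such element is non-zero.

We determine these as in \cite{LV}. In the notation of (K2), $L$ contains $L(i^m)\boxtimes L'$ and is a quotient of $L(i^m)\circ L'$. Lemma \ref{lem:mackey} gives $\lr_i(L(i^m)\circ L')=\lr_iL(i^m)\circ L'$. So $x_1$ is nilpotent of order exactly $m$ on $\lr_iL$. The simples in question are thus those with $\varepsilon_i(L)>\mu^i$ for some $i\in J$.

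Let $P$ be projective. By adjunction, each summand $P_{L''}$ of $P_{i^{(m)}}\circ P$ has $\varepsilon_i(L'')\geq m$. For $P=P_{L'}$, (K2) shows that the only summand with equality is one shifted copy of $P_L$. By descending induction on $m$, the $[P_L]$ with $\varepsilon_i(L)>\mu^i$ span $\sum_{m>\mu^i}U^-_\cA F_i^{(m)}$. Hence
\[
K_0(\cD^c)=U^-_\cA\Big/\sum_{i\in J,\ m>\mu^i}U^-_\cA F_i^{(m)} .
\]
This module is free over $\cA$, so it embeds in its scalar extension $M(\mu)$, with image $M_\cA(\mu)$.
\end{proof}

\begin{thm}\label{thm:cat}
There is an isomorphism
\[
\gamma:M_\cA(\mu_1)\otimes_\cA\dots\otimes_\cA M_\cA(\mu_r)\xrightarrow{\ \simeq\ }K_0(\cD^\umu),
\]
which extends to an isomorphism of $U$-modules $M(\umu)\cong\bF\otimes_\cA K_0(\cD^\umu)$. It sends tensor products to standardizations, and
\[
F_{\bj_r}\bigl(\cdots F_{\bj_2}(F_{\bj_1}v_1\otimes v_2)\cdots\otimes v_r\bigr)\longmapsto[\dT1_{c_1\bj_1c_2\bj_2\cdots c_r\bj_r}],
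\]
where $F_{j_1\cdots j_n}=F_{j_n}\cdots F_{j_1}$.
\end{thm}

\begin{proof}
Theorem \ref{thm:strat} and Lemma \ref{lem:one} give the isomorphism $\gamma(y_1\otimes\dots\otimes y_r)=\gamma(y_1)\circ\dots\circ\gamma(y_r)$. It commutes with $K_i$. To check the other generators we compute in the groups $K_0(\cC)$. For $y\in K_0(\cD)$, and for arbitrary classes $y',y''$, Lemmas \ref{lem:F} and \ref{lem:mackey} give
\begin{equation}\label{eq:K0}
F_iy=y\circ P_i-P_i\circ K_iy,\qquad\bar\rr_i(y'\circ y'')=y'\circ\bar\rr_iy''+\bar\rr_iy'\circ K_iy''.
\end{equation}
Also $\bar\rr_jP_i=\delta_{ij}$. Expanding $\bar\rr_jF_iy$ with these rules yields
\[
\bar\rr_jF_i-q^{-(\alpha_i,\alpha_j)}F_i\bar\rr_j=\delta_{ij}(1-K_i^2),
\]
which is the commutator relation between $E_j$ and $F_i$. For $r=1$ this relation, together with $E_jv=0$, determines $E_j$. So $\gamma$ is $U$-linear in this case. For $y,y'$ in groups $K_0(\cD)$, equation \eqref{eq:K0} gives
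\[
F_i(y\circ y')=F_iy\circ K_iy'+y\circ F_iy',\qquad E_i(y\circ y')=E_iy\circ y'+K_i^{-1}y\circ E_iy'.
\]
These are the coproduct formulas, so $\gamma$ is $U$-linear for all $r$.

Finally, let $\one_c=\tT^c_0=\Bbbk$ be a lone colored strand. The functor $-\circ\one_c$ preserves both $\cD$ and the violating projectives. So $\pi P_\ba\circ\one_c\cong\pi P_{\ba c}$, and the last formula follows by induction.
\end{proof}

\begin{rem}
The asymptotic Grothendieck group of \cite{DN} is free over $\bZ(\!(q,\lambda)\!)$ on the same indecomposable projectives. So it is a scalar extension of our $K_0$, and in it $[\bar\E]=(1-q^2)[\E]$. Thus Theorem \ref{thm:cat} contains the categorification theorem of \cite{DN}.
\end{rem}

\subsection{Categorified Shapovalov form}

For perfect $Y$ and $Y'$, let $\langle Y,Y'\rangle$ be the graded Euler characteristic of $Y^*\Lo_{\tT}Y'$, where $Y^*$ is $Y$ made into a right module by the flip. By Theorem \ref{thm:basis}, this is a symmetric $\cA$-bilinear form with values in $\bF$.

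\begin{cor}\label{cor:shap}
Under $\gamma$, this form is the tensor product of the Shapovalov forms. The quotient of $\bF\otimes_\cA K_0(\cD^\umu)$ by its radical is $L(\mu_1)\otimes\dots\otimes L(\mu_r)$.
\end{cor}

\begin{proof}
We have $\langle\Ind_\kappa Y,Y'\rangle=\langle Y,\Res_\kappa Y'\rangle$. By Theorem \ref{thm:strat} and symmetry, distinct strata are orthogonal, and on each stratum the form is the product of the forms of the factors. For one factor, $\langle v,v\rangle=1$, and Lemma \ref{lem:F} gives $\langle F_iy,y'\rangle=\langle y,q_i^{-1}K_iE_iy'\rangle$. This characterizes the Shapovalov form, whose radical is the largest proper graded submodule.
\end{proof}

\section{Braid group 2-action}

\subsection{Braiding functors}

Let $S_r$ act on color orders by permuting positions. For $w\in S_r$ define
\[
\bB_w=B^{w\sigma,\sigma}\Lo_{\tT^\sigma}-\ :\ \cC^\sigma\to\cC^{w\sigma}.
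\]
We write $\bB$ when $w$ is clear.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item If $w$ permutes the colors within each block of a cut, then naturally $\bB_w(Y_1\circ\dots\circ Y_l)\cong\bB Y_1\circ\dots\circ\bB Y_l$.
\item If $\ell(ww')=\ell(w)+\ell(w')$, multiplication in $R$ induces an isomorphism $\bB_w\bB_{w'}\cong\bB_{ww'}$.
\end{enumerate}
\end{lem}

\begin{proof}
In the notation of \eqref{eq:coset}, put $\sigma''=\sigma_1'\cdots\sigma_l'$. Comparing \eqref{eq:coset} for $\kappa$ and for $\kappa'$ shows that multiplication is an isomorphism
\begin{equation}\label{eq:factor}
B^{\sigma',\sigma''}1_{\kappa'}\otimes_{A_{\kappa'}}B^{\kappa',\kappa}\cong B^{\sigma',\sigma}1_\kappa ,
\end{equation}
and that the first factor is projective over $A_{\kappa'}$. The case $\sigma'=\sigma''$ is (1).

For (2) we may assume $w'=s_k$. Take a cut in which the $k$-th and $(k+1)$-th colors share a block, while each other color has its own block. Every word of color order $\sigma$ is a word of such a cut. For $\sigma'=ws_k\sigma$, the length condition says that $\sigma''=s_k\sigma$. By (1),
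\[
B^{\sigma',\sigma''}\Lo_{\tT^{\sigma''}}B^{\sigma'',\sigma}1_\kappa\cong B^{\sigma',\sigma''}1_{\kappa'}\Lo_{A_{\kappa'}}B^{\kappa',\kappa},
\]
and this is $B^{\sigma',\sigma}1_\kappa$ by \eqref{eq:factor}.
\end{proof}

\begin{lem}\label{lem:hw}
Let $c,c'$ be colors, with $c'$ labeled by $\mu'$. For $Y\in\cD^c_\nu$ we have $\bB_{s_1}(Y\circ\one_{c'})\cong q^{(\mu',\nu)}\one_{c'}\circ Y$.
\end{lem}

\begin{proof}
By \eqref{eq:shuffle}, both sides are acyclic on violating words. All other words of color order $c'c$ start with $c'$. On these, the left side is $\tau_z\otimes Y$, where $z$ drags $c'$ across $Y$. The element $\tau_z$ has degree $(\mu',\nu)$, and dots and crossings pass through it without error terms. Adjunction gives a map from the right side to the left side, which is bijective on these words.
\end{proof}

\begin{lem}\label{lem:perf}
Each $B^{\sigma',\sigma}_\nu$ is perfect as a left module and as a right module.
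\end{lem}

\begin{proof}
By the flip and Lemma \ref{lem:local}, it suffices to show that $\bB_{s_1}$ preserves perfect objects when $\sigma=cc'$. For black words $\bj,\bj',\bj''$, consider the object $P_{\bj'}\circ\dT^c1_{c\bj}\circ\one_{c'}\circ P_{\bj''}$. Its image is perfect by Lemmas \ref{lem:local}(1) and \ref{lem:hw}. By \eqref{eq:cube}, it is a bounded complex of projectives with $P_{\bj'c\bj c'\bj''}$ in degree zero, and its other terms have fewer black strands between $c$ and $c'$. The result follows by induction on that number.
\end{proof}

\subsection{Invertibility}

\begin{prop}\label{prop:equiv}
Every $\bB_w$ is an equivalence.
\end{prop}

\begin{proof}
Write $\sigma=\sigma_1\sigma_2$ and $\bar\sigma=\sigma_2\sigma_1$, where $\sigma_1$ has $k$ colors and $0<k<r$. It suffices to treat the functors $\bB:\cC^\sigma\to\cC^{\bar\sigma}$. Indeed, the corresponding permutation has a reduced expression ending in $s_k$, and its inverse is a permutation of the same kind. By Lemma \ref{lem:local}(2), $\bB_{s_k}$ then has both a left and a right inverse. We suppress grading shifts in this proof.

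\smallskip
\emph{A perfect pairing.} Let $\kappa=((\sigma_1,\nu_1),(\sigma_2,\nu_2))$, and let $\bar\kappa$ be the cut with the blocks exchanged. Identify $A=A_\kappa$ with $A_{\bar\kappa}$. Let $z$ be the longest shuffle, which exchanges the blocks. Using \eqref{eq:coset}, let $\phi:1_{\bar\kappa}R1_\kappa\to A$ take the coefficient of $\tau_z$. This map is right $A$-linear. By \S\ref{sec:rewrite}, it kills all diagrams shorter than $z$. It also kills the diagrams of length $\ell(z)$ that are not reduced expressions of $z$.

The map $\phi$ is also left $A$-linear. To see this, let $y$ be a dot or a crossing within a block. For a shuffle $u\neq z$, the diagram $y\tau_u$ has length at most $\ell(z)$ and is not a reduced expression of $z$. So $\phi(y\tau_u)=0$. And $y\tau_z$ equals $\tau_zy$ up to diagrams shorter than $z$.

Let $\ba$ have color order $\sigma$ or $\bar\sigma$. By \eqref{eq:coset} and its flip,
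\[
1_\ba R1_\kappa=\bigoplus_u\tau_u1_{u^{-1}\ba}A,\qquad 1_{\bar\kappa}R1_\ba=\bigoplus_uA1_{u^{-1}\ba}\tau_{zu^{-1}},
\]
over the same set of shuffles $u$, and $\ell(zu^{-1})=\ell(z)-\ell(u)$. If $\ell(u')\leq\ell(u)$, then $\phi(\tau_{zu^{-1}}\tau_{u'})=\delta_{u,u'}$. The pairing $\phi(y'y)$ is thus unitriangular, hence perfect. So for every complex $N$ of $A$-modules we have an isomorphism
\begin{equation}\label{eq:dual}
1_\ba R1_\kappa\otimes_AN\cong\HOM_A(1_{\bar\kappa}R1_\ba,N),\qquad y\otimes n\mapsto\bigl(y'\mapsto\phi(y'y)n\bigr).
\end{equation}

\smallskip
\emph{Full faithfulness.} For $\ba$ of color order $\bar\sigma$, equation \eqref{eq:dual} says that $\bB\Ind_\kappa$ is the right adjoint of $\Res_{\bar\kappa}$. For $\ba$ of color order $\sigma$ we therefore have maps
\[
1_\ba R1_\kappa\otimes_AN=\RHOM(P_\ba,\Ind_\kappa N)\xrightarrow{\ \bB\ }\RHOM(\bB P_\ba,\bB\Ind_\kappa N)\cong\HOM_A(1_{\bar\kappa}R1_\ba,N).
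\]
The composite is \eqref{eq:dual}, so the middle map is an isomorphism. Every $P_\bb$ has the form $\Ind_\kappa N$ for some such cut. Hence $\bB$ is fully faithful on the $P_\ba$. It preserves direct sums, and compact objects by Lemma \ref{lem:perf}. So it is fully faithful.

\smallskip
\emph{Essential surjectivity.} The bimodule is perfect on the right, so $\bB$ has a left adjoint $\mathbb L$. The cone $C$ of a unit map $Y\to\bB\mathbb LY$ is killed by $\mathbb L$. So
\[
\RHOM_A(\Res_{\bar\kappa}C,N)=\RHOM(C,\bB\Ind_\kappa N)=0
\]
for all $\kappa$ and $N$. Every word of color order $\bar\sigma$ is a word of some $\bar\kappa$, so $C=0$.
\end{proof}

\begin{thm}\label{thm:braid}
The functors $\bB_w$ define a strong action $\beta\mapsto\bB_\beta$ of $\Br_r$ on $\bigoplus_\sigma\cC^\sigma$, where $\sigma$ runs over the orders of all $r$ colors. This action preserves $\bigoplus_\sigma\cD^\sigma$, where it commutes with $\E_i,\F_i,\K_i$. Under $\gamma$, the functor $\bB_{s_k}$ induces $\check R$ on the factors $k$ and $k+1$.
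\end{thm}

\begin{proof}
The isomorphisms of Lemma \ref{lem:local}(2) are associative because multiplication in $R$ is. Proposition \ref{prop:equiv} and (H2) give the strong action. By Lemma \ref{lem:local}(1), $\bB_w$ commutes with $P_i\circ-$ and with $-\circ P_i$. Being an equivalence, it commutes with their right adjoints $\lr_i$ and $\rr_i$. So it restricts to an equivalence between the common kernels $\cD$ of the $\lr_i$. There it commutes with $\rr_i$, hence with $\E_i$ and with the left adjoint $\F_i$.

By Lemma \ref{lem:local}(1), the last claim reduces to $r=2$. In that case the induced map is $U^-$-linear, and it satisfies \eqref{eq:R} by Lemma \ref{lem:hw}.
\end{proof}

\subsection{Faithfulness}

Suppose now that $r\geq2$ and that all labels equal $\mu$. Renaming colors identifies all the categories $\cD^\sigma$, so $\Br_r$ acts on $\cD^\umu$. The functors $\bB_{s_k}^{\pm1}$ are given by perfect bimodules, so they are compatible with coarsening or forgetting the $\Gamma$-grading.

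\begin{thm}\label{thm:faithful}
Suppose $\dim M(\umu)_\nu\geq2$. There are finite-dimensional simple modules $N_1,\dots,N_{r-1}\in\cD^\umu_\nu$ with the following property. If $\bB_\beta N_p\cong N_p$ for all $p$, even after forgetting the $\Gamma$-grading, then $\beta=1$.
\end{thm}

The ungraded algebras and bimodules, and the dimensions of the weight spaces, do not depend on the $\mu^j$ with $j\notin J$. We may therefore assume that these are independent formal parameters.

Let $i$ satisfy $F_iv\neq0$, so that $f=f^i_k$ is zero or a positive power of $x$. In weight $\alpha_i$, let $\ba_p$ be the word with $p$ colors to the left of $i$, for $0\leq p\leq r$. Let $S_p$ be the one-dimensional module supported on $\ba_p$. For $0<p<r$, the crossings, with one sign, form a complex
\[
Z_p=\bigl(q_i^{2\mu^i}P_{\ba_p}\to q_i^{\mu^i}(P_{\ba_{p-1}}\oplus P_{\ba_{p+1}})\to P_{\ba_p}\bigr).
\]
It is contractible on every word other than $\ba_p$. On $\ba_p$ it is equivalent to $f:q_i^{2\mu^i}\Bbbk[x]\to\Bbbk[x]$. So $Z_p$ is a perfect object of $\cD^\umu$, killed by every $\rr_j$. Its class is non-zero, since its Euler characteristic is $(1-q_i^{2\mu^i})/(1-q_i^2)$.

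\begin{lem}\label{lem:burau}
If $\bB_\beta S_p\cong S_p$ as ungraded objects for $0<p<r$, then $\beta=1$.
\end{lem}

\begin{proof}
In weight $\alpha_i$ the dot $x$ is central, $R$ is free over $\Bbbk[x]$, and the ungraded algebra $R/xR$ does not depend on $f$. On complexes of $\tT/x\tT$-modules, the functors $B\Lo-$ and $\RHOM(B,-)$ can therefore be computed with $B/xB$ over $\tT/x\tT$. So the dimensions of the homology groups of $1_{\ba_l}\bB_\beta S_p$ do not depend on $f$. The hypothesis is a condition on these dimensions, so we may assume $f=x$.

Then $Z_p$ is a projective resolution of $S_p$. It shows that $\Ext^*(S_p,S_p)$ is $\Bbbk$ in degrees $0$ and $2$, that $\Ext^*(S_p,S_l)$ is $\Bbbk$ in degree $1$ for $|p-l|=1$, and that the other groups vanish. The resolution is self-dual, which gives $\Ext^n(S_p,-)\cong\Ext^{2-n}(-,S_p)^*$ on bounded complexes of finitely generated modules. So $S_1,\dots,S_{r-1}$ is an $A_{r-1}$-configuration of $2$-spherical objects.

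Send a diagram to $x^n$, where $n$ counts its dots and the crossings at which the black strand moves to the right. This respects the relations. It identifies $1_{\ba_l}\tT1_{\ba_{l'}}$ with $x^{\max(0,l-l')}\Bbbk[x]$. For the bimodule $B$ of $\bB_{s_p}$ we get the same spaces, except for $l=l'=p$, where we get $x\Bbbk[x]$. Hence there is an exact sequence of bimodules
\[
0\to B\to\tT\to S_p\otimes S_p^*\to0 .
\]
It shows that $\bB_{s_p}^{-1}=\RHOM(B,-)$ is the spherical twist along $S_p$. Inverting all generators is an automorphism of $\Br_r$, so (H3) applies.
\end{proof}

\begin{lem}\label{lem:path}
If $\dim M(\umu)_\nu\geq2$, there are $i$ with $F_iv\neq0$ and a black word $\bj$ such that $F_\bj$ maps $M(\umu)_{\alpha_i}$ injectively into $M(\umu)_\nu$.
\end{lem}

\begin{proof}
We argue by induction on the height of $\nu$, the case of height one being clear. If $\wt_j(\nu)=-N<0$ for some $j\in J$, then $F_j^N:M(\umu)_{\nu-N\alpha_j}\to M(\umu)_\nu$ is bijective by integrability, and induction applies.

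Otherwise, for every $j\in I$, the weight $\wt_j(\nu-\alpha_j)$ is either positive or not an integer. As $E_j$ is locally nilpotent, the representation theory of quantum $\slt$ shows that $F_j$ is injective on $M(\umu)_{\nu-\alpha_j}$. It remains to find $j$ for which this space has dimension at least two. Take a non-zero vector $F_{\bj_1}v\otimes\dots\otimes F_{\bj_r}v$ of weight $\nu$, and delete the last letter $j$ from a shortest non-empty word $\bj_k$. The resulting vector is non-zero. Since $\nu$ has height at least two, two of its factors have different heights. Exchanging these factors gives a second, independent vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faithful}]
Take $i$ and $\bj$ as in Lemma \ref{lem:path}, and let $\rr_\bj$ be the right adjoint of $\F_\bj$. Fix $0<p<r$. By Theorem \ref{thm:cat}, the perfect object $Y=\F_\bj Z_p$ is non-zero. Let $N_p$ be a graded simple quotient of its lowest homology group. It is finite-dimensional, because $\tT_\nu$ is finite over a central positively graded polynomial ring. There is a non-zero map from $Y$ to a homological shift of $N_p$, so $\rr_\bj N_p\neq0$.

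Every $\rr_j$ kills $Z_p$. By Theorem \ref{thm:comm}, $\rr_\bj Y$ is therefore built from shifts of $Z_p$ by cones and direct sums. So its homology is supported on $\ba_p$, and by exactness so is $\rr_\bj N_p$. Thus $\rr_\bj N_p$ contains a shift of $S_p$, and $N_p$ is a quotient of a shift of $S_p\circ P_\bj$.

The word $\ba_p$ ends with a color, so only the trivial shuffle contributes to $\rr_\bj(S_p\circ P_\bj)$ in \eqref{eq:shuffle}. This module is therefore a direct sum of shifts of $S_p$. Hence $\rr_\bj N_p\cong S_p^{\oplus n}$ as an ungraded module, with $0<n<\infty$.

Now suppose $\bB_\beta N_p\cong N_p$. As $\bB_\beta$ commutes with $\rr_\bj$, we get $(\bB_\beta S_p)^{\oplus n}\cong S_p^{\oplus n}$. Comparing homology gives $\bB_\beta S_p\cong S_p$. If this holds for all $p$, then $\beta=1$ by Lemma \ref{lem:burau}.
\end{proof}

\end{document}
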